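\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bOne}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{How to Store a Random Walk in One Array}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of compressing a length-$n$ walk on a fixed directed graph $G$ so that each of its vertices remains quickly accessible. Let $\kappa$ be the number of such walks. Viola, Weinstein and Yu (SODA'20) proved that $\lg\kappa+O(1)$ bits suffice when $G$ is strongly connected, and $\lg\kappa+O(\lg n)$ bits suffice in general. Their query time is $O(\lg\lg n/\lg\lg r)$ on a word-RAM with an $r$-bit lookup table, and is therefore constant for $r=n^{\eps}$.

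We give a short proof of this theorem, with the same tradeoff. The main step is to round a power of the adjacency matrix up to an integer matrix of \emph{rank one}. The code of each block of the walk then splits into two digits, one for each endpoint, and regrouping the digits turns the walk into a single array over a fixed alphabet. The redundancy is at most $3$ bits for every strongly connected graph, periodic or not.
\end{abstract}

\section{Introduction}

Suppose that a server holds a long sequence $(v_0,\ldots,v_n)$ of correlated items, and must report any requested item $v_q$. In a basic model of correlation, the sequence is a walk on a fixed directed graph $G$. If $A$ is the adjacency matrix of $G$, then the number of possible inputs is
\[
\kappa=\bOne^{\top}A^n\bOne,
\]
so $\lg\kappa$ bits are necessary in the worst case (logarithms are in base $2$). The space used beyond this bound is called the \emph{redundancy}.

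The two obvious solutions are far apart. Writing down the rank of the walk among all $\kappa$ walks wastes less than one bit, but gives no evident way to read a single vertex. Writing down the vertices one by one gives immediate access, but typically wastes $\Omega(n)$ bits. For the complete graph with loops, a walk is an arbitrary array, and Dodis, P\v{a}tra\c{s}cu and Thorup~\cite{DPT10} achieved constant redundancy together with constant query time. Viola, Weinstein and Yu~\cite{VWY20} extended this to all strongly connected graphs, by a considerably more involved construction. This suggests the following question:
\begin{quote}
Can a walk simply be rewritten as an array, locally and with almost no loss?
\end{quote}
We show that it can, and obtain a short proof of the main theorem of~\cite{VWY20}.

\subsection{Main Result}

\begin{theorem}\label{thm_main}
For every directed graph $G$ there is a constant $c$ such that the following holds for all $n\geq2$ and $r\geq c\lg^2 n$. A length-$n$ walk $(v_0,\ldots,v_n)$ on $G$ can be stored in
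\begin{enumerate}
\item[(a)] at most $\lg\kappa+3$ bits, if $G$ is strongly connected;
\item[(b)] at most $\lg\kappa+O(\lg n)$ bits, in general,
\end{enumerate}
so that any $v_q$ can be retrieved in $O\big(1+\frac{\lg\lg n}{\lg\lg r}\big)$ time on a word-RAM with word size $\Theta(\lg n)$. Queries use an $r$-bit lookup table that depends only on $G$, $n$ and $r$.
\end{theorem}

This is Theorem~3 of~\cite{VWY20}, whose formal version consists of Theorem~7 and Corollaries~1 and~2 there (we use the arXiv numbering). In place of our $3$ bits, that proof gives $5$ bits for aperiodic graphs and an unspecified constant for periodic ones. We do not revisit the other results of that paper, on point-wise space, online updates and lower bounds.

\subsection{Technical Overview}

As in~\cite{VWY20}, we cut the walk into blocks of length $l=\Theta(\lg n)$, and call the cut vertices \emph{milestones}. A block from $x$ to $y$ is described by a number below $(A^l)_{xy}$. The difficulty is that this range depends on both milestones, and that the milestones of a typical walk are not uniformly distributed. The solution of~\cite{VWY20} partitions the subwalks on each side of a milestone into balanced groups, and combines these groups into ``bundles''. It then stores the bundles in one array, and the block midpoints and the positions within the groups in a second array.

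To see why none of this is needed, suppose first that $(A^l)_{xy}=a_xb_y$ for integer vectors $a$ and $b$. The number of a block from $x$ to $y$ is then a pair of digits $\alpha<a_x$ and $\beta<b_y$. Give $\alpha$ to the left milestone and $\beta$ to the right one. An interior milestone $x$ now holds its own name, a digit below $a_x$ and a digit below $b_x$. This is a single symbol from an alphabet of size
\[
\textstyle\sum_x a_xb_x,
\]
which is exactly the top eigenvalue of $A^l=ab^{\top}$. So the walk has become an array with the right number of bits per symbol, and each block can be read from two adjacent symbols.

For an encoding we only need the inequality $(A^l)_{xy}\leq a_xb_y$. For aperiodic strongly connected graphs, the Perron--Frobenius theorem supplies such vectors with relative slack $O(1/n)$. As there are $o(n)$ blocks, the total loss is $o(1)$ bits. Periodic graphs are covered by the same argument, with $l$ a multiple of the period.

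It remains to extract a vertex from the number of its block. Here we keep the $B$-way recursion of~\cite{VWY20}. Each level must locate a number in one of $2^{O(B)}$ intervals, which is done there with a predecessor data structure from~\cite{Pat08}. We observe that the lengths of these intervals differ by a factor of only $2^{O(B)}$, so a division and a table lookup are enough.

\subsection{Related work}

The closest work is~\cite{VWY20}, and we know of no other proof of its main theorem. From it we take the milestones, the plan of reducing to arrays, the recursion within a block, and the idea of recording the moves between strongly connected components separately. None of its lemmas is used. The array theorem of~\cite{DPT10}, which grew out of the spill-over technique of~\cite{Pat08}, is a black box in~\cite{VWY20}. We use it too, and reproduce its short proof in Appendix~\ref{app_array}.

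The two steps that we change also have antecedents. Splitting numbers into digits and regrouping the digits of neighbors is the basic operation of~\cite{DPT10}. Passing from $ab^{\top}$ to $b^{\top}a$ is a case of Williams' recoding of a matrix $RS$ as $SR$ in symbolic dynamics~\cite{Wil73,LM95}. Yu~\cite{Yu19} used approximate nonnegative tensor decompositions to build succinct rank data structures. Our interval search is the guide table method of Chen and Asau~\cite{CA74} from random variate generation.

\section{Preliminaries}

Throughout, $G=(V,E)$ is fixed and may have loops, and hidden constants may depend on $G$. We assume that $n$ is large, since for bounded $n$ one can store the rank of the walk and tabulate all answers. We also assume $r\leq n$, since the time bound is already constant at $r=n$. We write $[N]=\{0,\ldots,N-1\}$.

\subsection{Graphs and walks}

Let $N_h(x,y)=(A^h)_{xy}$ be the number of length-$h$ walks from $x$ to $y$. We need the following textbook facts; see~\cite[Chapter~1]{Sen06} or~\cite[Chapter~4]{LM95}.

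\begin{theorem}[Perron--Frobenius]\label{thm_PF}
Let $G$ be strongly connected, with at least one edge, period $p$ and spectral radius $\lambda$. Then $\lambda\geq1$, with equality only if $G$ is a cycle. The vertices fall into $p$ \emph{classes}, such that a walk whose length is a multiple of $p$ starts and ends in the same class. Write $x\sim y$ if $x$ and $y$ are in the same class. There are positive reals $\sigma_x,\pi_x$ and $\rho<1$ such that $\sum_{x\in C}\sigma_x\pi_x=1$ for every class $C$, and
\begin{equation}\label{eq_PF}
N_h(x,y)=\big(1\pm O(\rho^h)\big)\,\sigma_x\pi_y\lambda^h\qquad\text{whenever $x\sim y$ and $p$ divides $h$.}
\end{equation}
\end{theorem}

(This is the usual statement for primitive matrices, applied to the diagonal blocks of $A^p$.) In particular, there is a constant $\gamma\geq1$ such that for all $h,x,y$,
\begin{equation}\label{eq_crude}
N_h(x,y)=0\qquad\text{or}\qquad\gamma^{-1}\lambda^h\leq N_h(x,y)\leq\gamma\lambda^h.
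\end{equation}
Indeed, for multiples of $p$ this follows from~\eqref{eq_PF}, as finitely many small $h$ only affect $\gamma$. Any other power of $A$ is such a power times one of the fixed nonnegative matrices $A,\ldots,A^{p-1}$.

\subsection{The word-RAM and succinct arrays}

Arithmetic on $O(\lg n)$-bit integers, including multiplication and division, takes constant time.

A \emph{box} is a product $[s_1]\times\cdots\times[s_k]$. We number its elements in mixed radix, so any one coordinate is obtained by two divisions with precomputed divisors. We number a disjoint union of boxes by assigning consecutive intervals to the boxes. For a union of $O(1)$ boxes of dimension $O(1)$ and size $n^{O(1)}$, a number is decoded in constant time with a table of $O(1)$ words.

\begin{theorem}[\cite{DPT10}; see Appendix~\ref{app_array}]\label{thm_DPT}
Let $n^2\leq M\leq n^{O(1)}$ and $1\leq m\leq n$. An array of $m$ symbols from $[M]$ can be stored in $m\lg M+1+O(m/n)$ bits, so that each symbol can be read in constant time. This uses a table of $O(\lg n)$ words that depends only on $n$, $m$ and $M$.
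\end{theorem}

\section{A Succinct Data Structure for Walks}

\subsection{Warmup: Short Walks}

We begin with walks whose description fits in $O(1)$ words.

\begin{lemma}\label{lem_short}
Let $G$ be strongly connected with at least one edge, let $h=O(\lg n)$, and let $\lg^2n\leq r\leq n$. For all $x,y$, the length-$h$ walks from $x$ to $y$ can be numbered by $[N_h(x,y)]$ so that, given $x$, $y$, the number $K$ of a walk and a position $q$, the vertex at position $q$ is found in $O(\frac{\lg\lg n}{\lg\lg r})$ time. The lookup table has $o(r)$ bits.
\end{lemma}

\begin{proof}
Let $B=\max\{2,\lfloor\eps\lg r\rfloor\}$ for a small constant $\eps>0$. We define the numbering recursively. For $h\leq1$, the endpoints determine the walk. For $h\geq2$, let $g$ be the largest power of $B$ smaller than $h$. Cut the walk at the multiples of $g$, into $k\leq B$ pieces of lengths $h_1,\ldots,h_k$. Once the cut vertices $x=z_0,z_1,\ldots,z_k=y$ are fixed, the numbers of the pieces form an element of the box
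\[
[N_{h_1}(z_0,z_1)]\times\cdots\times[N_{h_k}(z_{k-1},z_k)].
\]
Thus the walks from $x$ to $y$ are in bijection with a disjoint union of at most $|V|^B$ nonempty boxes, and we number them accordingly.

To find the box that contains a given $K$, let $D$ be the size of the smallest box. By~\eqref{eq_crude}, all box sizes lie between $\gamma^{-B}\lambda^h$ and $\gamma^B\lambda^h$. Hence $[N_h(x,y)]$ contains only $2^{O(B)}$ multiples of $D$, and we tabulate the box of each of them. Since every box has size at least $D$, the number $K$ lies either in the box of $D\lfloor K/D\rfloor$ or in the next one. One comparison decides which. For each box we also tabulate its first number, its cut vertices and its mixed-radix divisors.

A query with $q\in\{0,h\}$ returns $x$ or $y$. Otherwise it finds the box of $K$, extracts coordinate $j=\lfloor q/g\rfloor+1$, and recurses on position $q\bmod g$ of the piece from $z_{j-1}$ to $z_j$. Each level takes constant time, and there are at most $\lceil\log_Bh\rceil=O(\frac{\lg\lg n}{\lg\lg r})$ levels.

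Every length that occurs in the recursion is a power of $B$, or the original $h$ modulo a power of $B$. So there are $O(\lg\lg n)$ lengths. Each needs $2^{O(B)}$ words, including $g$, the values $D$, and pointers to the tables of its pieces. For small enough $\eps$, the total is $2^{O(B)}\lg n\lg\lg n=O(r^{1/4}\cdot r^{2/3})=o(r)$ bits.
\end{proof}

\subsection{Strongly Connected Graphs}\label{sec_strong}

\begin{proof}[Proof of Theorem~\ref{thm_main}(a)]
If $G$ is a cycle, it suffices to store $v_0$. So assume $\lambda>1$, and fix a multiple $l=\Theta(\lg n)$ of $p$ with $\rho^l\leq n^{-2}$ and $\lambda^l\geq n^2$. Define
\begin{equation}\label{eq_def}
a_x=\big\lceil(1+\tfrac1n)\,\sigma_x\lambda^{l/2}\big\rceil,\qquad
b_x=\big\lceil\pi_x\lambda^{l/2}\big\rceil,\qquad
M=\max_{\text{classes }C}\ \sum_{x\in C}a_xb_x.
\end{equation}
Since $\lambda^{l/2}\geq n$, each rounding costs a factor of $1+O(1/n)$. Together with~\eqref{eq_PF} and $\sum_{x\in C}\sigma_x\pi_x=1$, this gives, for all $x\sim y$,
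\begin{equation}\label{eq_key}
N_l(x,y)\leq a_xb_y\leq\big(1+O(\tfrac1n)\big)\sigma_x\pi_y\lambda^l
\qquad\text{and}\qquad
\lambda^l\leq M\leq\big(1+O(\tfrac1n)\big)\lambda^l.
\end{equation}

\paragraph{The construction.}
Write $n=ml+s$ with $0\leq s<l$. The milestones $x_i=v_{il}$, for $0\leq i\leq m$, all lie in one class $C$. They cut the walk into $m$ blocks of length $l$ and a \emph{tail} of length $s$. Lemma~\ref{lem_short} gives the tail a number $T\in[N_s(x_m,v_n)]$. It gives block $i$, which runs from $x_{i-1}$ to $x_i$, a number $K_i\in[N_l(x_{i-1},x_i)]$. By~\eqref{eq_key}, we can write
\begin{equation}\label{eq_split}
K_i=\alpha_{i-1}\,b_{x_i}+\beta_i,\qquad\alpha_{i-1}\in[a_{x_{i-1}}],\quad\beta_i\in[b_{x_i}].
\end{equation}
The data structure has two parts.
\begin{itemize}
\item \emph{The array.} For $0<i<m$, the \emph{record} $(x_i;\alpha_i,\beta_i)$ lies in the disjoint union of the boxes $[a_x]\times[b_x]$ over $x\in C$. Its number is therefore in $[M]$. We store these $m-1$ numbers using Theorem~\ref{thm_DPT}.
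\item \emph{The header.} The remaining data $(x_0,x_m,v_n;\alpha_0,\beta_m,T)$ lies in the disjoint union of the boxes $[a_x]\times[b_y]\times[N_s(y,z)]$ over all $x\sim y$ and $z\in V$. We store its number in $\lceil\lg H\rceil$ bits, where $H=n^{O(1)}$ is the size of this union.
\end{itemize}

\paragraph{Space analysis.}
Since $m=o(n)$, we have $(1+O(1/n))^m=1+o(1)$. Applying~\eqref{eq_key}, and then~\eqref{eq_PF} with $h=ml$, we get
\begin{align*}
HM^{m-1}=\sum_{x\sim y,\;z}a_xb_yM^{m-1}N_s(y,z)
&\leq(1+o(1))\sum_{x\sim y,\;z}\sigma_x\pi_y\lambda^{ml}N_s(y,z)\\
&=(1+o(1))\sum_{x\sim y,\;z}N_{ml}(x,y)N_s(y,z)=(1+o(1))\,\kappa.
\end{align*}
The total space is at most $(\lg H+1)+\big((m-1)\lg M+1+o(1)\big)\leq\lg\kappa+2+o(1)\leq\lg\kappa+3$ bits.

\paragraph{Answering a query.}
We first decode the header, which reveals $C$. If $q\geq ml$, we apply Lemma~\ref{lem_short} to the tail. Otherwise let $i=\lfloor q/l\rfloor+1$. We read $x_{i-1},\alpha_{i-1}$ and $x_i,\beta_i$ from the array or the header, compute $K_i$ by~\eqref{eq_split}, and apply Lemma~\ref{lem_short} to position $q\bmod l$ of block $i$. Everything except the call to the lemma takes constant time. The tables occupy $O(\lg^2n)+o(r)$ bits, which is at most $r$ when $c$ is large enough.
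\end{proof}

\subsection{General Graphs}

The same array works for any graph, because only $O(1)$ blocks can leave a strongly connected component.

\begin{proof}[Proof of Theorem~\ref{thm_main}(b)]
Let $\lambda$ be the spectral radius of $A$. It is at least the spectral radius of every strongly connected component. Also $\kappa\geq\lambda^n$, since the sum of the entries of $A^n$ bounds its spectral radius. A walk never returns to a component that it has left.

If $\lambda\leq1$, every component is a cycle or a single vertex. We then store the time and the vertex at which the walk enters each component. This takes $O(\lg n)$ bits and determines any $v_q$ in constant time.

If $\lambda>1$, apply Theorem~\ref{thm_PF} and Lemma~\ref{lem_short} to each component that has an edge. Let $l=\Theta(\lg n)$ be a common multiple of the periods, with $\lambda^l\geq n^2$ and with $\rho^l\leq n^{-2}$ in each component. Define $a_x$, $b_x$ and $M$ by~\eqref{eq_def}, using the global $\lambda$ and the classes of all these components. Then~\eqref{eq_key} still holds: its first inequality only benefits from a larger $\lambda$, and the others follow from the definitions.

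Cut the walk as before, and call block $i$ \emph{crossing} if $x_{i-1}$ and $x_i$ lie in different components. There are fewer than $|V|$ crossing blocks, and for these we set $\alpha_{i-1}=\beta_i=0$. Every other block stays within one component and has $x_{i-1}\sim x_i$, so we split its number by~\eqref{eq_split}. The array holds the $m-1$ records, each numbered within the class of its milestone. (A milestone in an edgeless component touches only crossing blocks, and gets the dummy number $0$.) The header now lists, uncompressed, the values $x_0,\alpha_0,\beta_m$, the crossing blocks with their indices, and the tail. The total space is
\[
(m-1)\lg M+O(\lg n)\leq n\lg\lambda+O(\lg n)\leq\lg\kappa+O(\lg n).
\]

A query in a crossing block or in the tail is answered from the header. For any other block, the class of its endpoints is the class of the first vertex of the next crossing block, or of the tail if there is none. We read this vertex from the header and continue as in Section~\ref{sec_strong}. The tables again occupy $O(\lg^2n)+o(r)\leq r$ bits, and do not depend on the walk.
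\end{proof}

\appendix

\section{Storing an Array}\label{app_array}

For completeness, we prove Theorem~\ref{thm_DPT}. The construction is due to Dodis, P\v{a}tra\c{s}cu and Thorup~\cite{DPT10}.

\begin{proof}[Proof of Theorem~\ref{thm_DPT}]
View the symbols $u_1,\ldots,u_m$ as a binary heap, in which node $i$ has children $2i$ and $2i+1$. Put $d_i=1$ for $i>m$. For $i=m,\ldots,1$, define
\[
k_i=\big\lceil\lg(n\,d_{2i}d_{2i+1})\big\rceil,\qquad
c_i=\big\lfloor2^{k_i}/(d_{2i}d_{2i+1})\big\rfloor,\qquad
d_i=\lceil M/c_i\rceil.
\]
Then $n\leq c_i<2n$ and $k_i=O(\lg n)$. Divide $u_i$ by $c_i$, obtaining a remainder in $[c_i]$ and a quotient in $[d_i]$. Field $i$ of the memory holds the remainder of node $i$ and the quotients of its children. This is an element of $[c_i]\times[d_{2i}]\times[d_{2i+1}]$, so it fits in $k_i$ bits. Field $0$ holds the quotient of the root in $\lceil\lg d_1\rceil$ bits. Thus $u_i$ is recovered from fields $i$ and $\lfloor i/2\rfloor$. Since $M\geq n^2$,
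\[
d_1\prod_{i=1}^m2^{k_i}\leq d_1\prod_{i=1}^m(c_i+1)\,d_{2i}d_{2i+1}=\prod_{i=1}^m(c_i+1)\,d_i\leq\big(M(1+\tfrac3n)\big)^m,
\]
which gives the space bound.

The parameters $k_i,c_i,d_i$ depend only on the shape of the subtree of $i$. Each level of the heap consists of at most three runs of nodes with equal shapes: the ancestor of node $m$, the nodes to its left, and the nodes to its right. For each run we tabulate its first node, the address of its first field, and its parameters. This takes $O(\lg n)$ words. The level $\lfloor\lg i\rfloor$ of node $i$ is computable in constant time~\cite{FW93}, and hence so are the address and the parameters of any field.
\end{proof}

\end{document}
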